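\documentclass[12pt,a4paper]{amsproc}
\usepackage{amssymb}

\newcommand{\Uv}{{\mathfrak U}}
\newcommand{\Pv}{{\mathfrak P}}
\newcommand{\Av}{{\mathfrak A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cx}{{\mathbb C}}
\newcommand{\var}[1]{\mathrm{var}(#1)}
\newcommand{\Wr}{\,\mathrm{Wr}\,}
\newcommand{\Wrr}{\,\mathrm{wr}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Wreath products generating the same variety]{On wreath products of groups which generate the same variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending Mikaelian's criterion for a wreath product of abelian groups to generate the product variety, we study when two wreath products generate the same variety. If $A$ is a non-nilpotent group with a non-trivial law and $B$, $C$ are arbitrary groups, then $\var{A\Wr B}=\var{A\Wr C}$ if and only if each of $B$, $C$ is a section of an ultrapower of the other. For nilpotent $A$ we give a criterion in terms of irreducible representations, valid outside the modular case. For abelian active groups we find a complete set of invariants, whatever the passive groups are.
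\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By results of Higman \cite{Hig} and Houghton (see \cite{HN}), the wreath product of cyclic groups of orders $m$ and $n$ generates $\Av_m\Av_n$ precisely when $m$ and $n$ are coprime. Mikaelian \cite[Theorem 6.1]{M01} found all pairs of abelian groups with
\begin{equation}\label{product}
\var{A\Wr B}=\var A\cdot\var B .
\end{equation}
He later did the same for finite groups \cite{M17}, and for nilpotent $A$ of finite exponent and abelian $B$ \cite{M18a}. The right side of \eqref{product} is generated by $A\Wr B^\infty$, where $B^\infty$ is the countable direct power of $B$ \cite{B3N}. So \eqref{product} is one instance of the equality
\begin{equation}\label{equal}
\var{A\Wr B}=\var{A\Wr C},
\end{equation}
which in turn is governed by the inclusion
\begin{equation}\label{incl}
\var{A\Wr B}\subseteq\var{A\Wr C}.
\end{equation}
The strongest earlier result on \eqref{equal} known to us is \cite[Theorem 2.3]{M18b} (see also \cite{M24}). It treats nilpotent $A$ of finite exponent $m$ and abelian $B$, $C$ of one finite exponent, all of whose prime divisors divide $m$.

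Our purpose is to compare the varieties of wreath products without these restrictions. Write $B\preceq C$ if $B$ is a section of an ultrapower of $C$; for finite $C$ this just means that $B$ is a section of $C$. We prove that {\it for a non-nilpotent group $A$ with a non-trivial law and for arbitrary groups $B$ and $C$, equality \eqref{equal} holds if and only if $B\preceq C$ and $C\preceq B$} (Theorem~\ref{nonnil}). In particular, a finite active group is determined up to isomorphism. If $A$ is nilpotent of class $c$, let $\pi(A)$ be the set of primes which occur as orders of elements in the free groups of $\var A$. {\it If $B$ has no non-trivial finite normal $p$-subgroup with $p\in\pi(A)$, then \eqref{incl} holds if and only if $\bar B\preceq C$ for every image $\bar B$ of $B$ in a sum of $c$ irreducible complex representations} (Theorem~\ref{nil}). For torsion-free $A$ the hypothesis on $B$ is empty. Finally, {\it for abelian $B_1$, $B_2$ and arbitrary $A_1$, $A_2$ we decide exactly when $A_1\Wr B_1$ and $A_2\Wr B_2$ generate the same variety} (Theorem~\ref{abelian}). The main theorems of \cite{M01}, \cite{M18a} and \cite{M18b} are special cases of this last result.

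We leave \eqref{equal} undecided only when $A$ is nilpotent, $B$ and $C$ are not both abelian, and one of them has a non-trivial finite normal $p$-subgroup with $p\in\pi(A)$. Example~\ref{modular} shows that the answer there is not determined by $c$, $\pi(A)$, $B$ and $C$.

Theorem~\ref{nonnil} extends the left cancellation law for products of varieties, due to B.\,H., H. and P.\,M.~Neumann \cite{3N} and to Shmel'kin \cite{Sh63}, which corresponds to the groups $B^\infty$ and $C^\infty$. In form it resembles J\'onsson's lemma \cite{Jon}. Its proof rests on a dichotomy. To $\var A$ we attach a class $\Pv$ which, for finite $A$, consists of the sections of the groups induced by $A$ on its chief factors. If $\Pv$ is non-trivial, a counterexample would let us enlarge its members again and again, until $\var A$ contained all groups. If $\Pv$ is trivial, normal closures of elements are nilpotent of bounded class in $\var A$, and we write down a separating law. Separating varieties by forbidden sections and by commutators of laws is an old device; compare \cite{Ol} and \cite{Kov}.

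After the preparations of Section~\ref{s1}, Sections~\ref{s2}--\ref{s4} treat the three cases, and each ends with its theorem. Section~\ref{s5} assembles the general criterion and discusses its limits. Section~\ref{s6} compares finite wreath products with different passive groups.

We write $\Wr$ and $\Wrr$ for the cartesian and direct standard wreath products, with base groups $A^B$ and $A^{(B)}$ and with $f^b(g)=f(gb^{-1})$. Commutators are left-normed, and $[x,y]=x^{-1}x^y$. The subgroup generated by the $n$th powers in $G$ is $G^n$, and $\Z_n$ is cyclic of order $n$. We often use the Kaloujnine--Krasner theorem: if $D$ is normal in $B$, then $B$ embeds in $D\Wr(B/D)$, compatibly with the maps onto $B/D$. For this and for the basic theory of varieties see \cite{HN}.

\section{Laws of wreath products and disjunctive laws}\label{s1}

\begin{definition}
A finite set $S$ of words is a {\it disjunctive law} of a group $C$ if, for every substitution of elements of $C$ for the variables, at least one word of $S$ takes the value $1$.
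\end{definition}

The following fact is well known.

\begin{lemma}\label{ultra}
$B\preceq C$ if and only if every disjunctive law of $C$ holds in $B$.
\end{lemma}

\begin{proof}
Disjunctive laws pass to ultrapowers and sections. Conversely, let $B=F/R$ with $F$ free. A finite set $S\subseteq F\setminus R$ is not a disjunctive law of $C$, so some homomorphism $F\to C$ kills no element of $S$. A suitable ultraproduct of these homomorphisms has its kernel inside $R$.
\end{proof}

Thus $\preceq$ is transitive. We write $B\approx C$ if $B\preceq C\preceq B$.

Next we recall the rewriting of words which underlies Shmel'kin's embedding \cite{Sh65}. Fix $A$ and a word $w=x_{i_1}^{\varepsilon_1}\cdots x_{i_n}^{\varepsilon_n}$, $\varepsilon_j=\pm1$, in $x_1,\dots,x_r$. Let $\Phi(B)$ be the free group of $\var A$ on the symbols $y_{i,g}$ ($i\le r$, $g\in B$). For a tuple $b=(b_1,\dots,b_r)$ in $B$ put
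$$w_b=y_{i_1,g_1}^{\varepsilon_1}\cdots y_{i_n,g_n}^{\varepsilon_n}\in\Phi(B),$$
where $g_j$ is the value at $b$ of the prefix of $w$ of length $j-1$ if $\varepsilon_j=1$, and of length $j$ if $\varepsilon_j=-1$. In $A\Wr B$ we have
\begin{equation}\label{rewrite}
w(f_1b_1,\dots,f_rb_r)=f\cdot w(b),\qquad f(h)=w_b\big(y_{i,g}\mapsto f_i(hg)\big).
\end{equation}
Say that $w$ {\it fails over} $b$ if $w(b)\ne1$ or $w_b\ne1$. By \eqref{rewrite}, $w$ is a law of $A\Wr B$ if and only if it fails over no tuple.

It follows that $\var{A\Wr B}$ depends on $A$ only through $\var A$, and that it is generated by the groups $A\Wr D$ with $D\le B$ finitely generated. If $w$ fails over the image of $b$ in a quotient of $B$, it fails over $b$. Also $A\Wr B\approx A\Wrr B$, because each $f(h)$ in \eqref{rewrite} involves only finitely many values of the $f_i$. So all our criteria hold for direct wreath products as well.

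\begin{lemma}\label{subwords}
If a law $w$ of $A\Wr C$ fails over a tuple $b$ in $B$, then the subwords $s$ of $w$ with $s(b)\neq1$ form a disjunctive law of $C$. In particular, $B\preceq C$ implies \eqref{incl}.
\end{lemma}

\begin{proof}
Suppose all these subwords are non-trivial at a tuple $b'$ in $C$. Then prefixes of $w$ with equal values at $b'$ have equal values at $b$. So $w(b')=1$ gives $w(b)=1$. Moreover the substitution $y_{i,u(b')}\mapsto y_{i,u(b)}$, with $u$ running over the prefixes, is well defined and takes $w_{b'}=1$ to $w_b$. Hence $w$ does not fail over $b$.
\end{proof}

\section{The case of non-nilpotent passive groups}\label{s2}

\noindent
In this section $\Uv=\var A$ is neither nilpotent nor the variety of all groups. We may take $A$ to be the free group of countably infinite rank in $\Uv$. Until the closing theorem we assume $B\not\preceq C$. Accordingly we fix a disjunctive law $\{s_1,\dots,s_k\}$ of $C$ and a tuple $b=(b_1,\dots,b_r)$ in $B$ with
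$$\beta_i=s_i(b)\ne1\qquad(i=1,\dots,k).$$

\subsection{The class $\Pv$}
Call a sequence of words $(t_1,\dots,t_l)$, $l\ge1$, {\it null} if $[t_1^{z_1},\dots,t_l^{z_l}]$ is a law of $\Uv$, the $z_j$ being new variables. Repetitions are allowed. If two normal subgroups are generated by normal subsets, their commutator subgroup is generated by the commutators of elements of these subsets. So for a null sequence, in any group of $\Uv$ and under any substitution, the normal closures $T_j$ of the values of the $t_j$ satisfy $[T_1,\dots,T_l]=1$.

\begin{definition}
$\Pv=\Pv(\Uv)$ is the class of groups in which $\{t_1,\dots,t_l\}$ is a disjunctive law for every null sequence $(t_1,\dots,t_l)$.
\end{definition}

Sequences of length one show that $\Pv\subseteq\Uv$. If $Q\preceq P\in\Pv$, then $Q\in\Pv$.

\subsection{Varieties for which $\Pv$ contains a non-trivial finite group}
For $D\le B$, restricting functions to $D$ defines an epimorphism $P^{(B)}D\to P\Wrr D$. Let $\Pi$ be the finite set consisting of $2$ and of the primes dividing the finite orders among those of $\beta_1,\dots,\beta_k$.

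\begin{lemma}\label{restrict}
Let $P\ne1$ be finite, and let $M$ be a normal subgroup of $E=P\Wrr B$ with $E/M\preceq C$. Then there is a cyclic subgroup $D\ne1$ of $B\cap M$ such that the image $X$ of $M\cap P^{(B)}D$ in $P\Wrr D$ has the following properties:
\begin{enumerate}
\item either $D$ is infinite and $X=P\Wrr D$, or $|D|=q\in\Pi$ and the index of $X$ in $P\Wrr D$ is prime to $q$;
\item $P$ is a section of $X$;
\item every non-trivial normal subgroup of $X$ contains a base element $f$ with $f(1)\ne1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $E/M\preceq C$, some $\beta_i$ lies in $M$. If it has infinite order, take $D=\langle\beta_i^2\rangle$. Otherwise take a subgroup $D$ of prime order $q$ in $\langle\beta_i\rangle$.

Suppose some $m\in M$ has its image in $B$ outside $D$. For $f\in P^{(B)}$ supported on $D$, the element $[f,m]\in M$ restricts to $f^{-1}$. Hence $X=P\Wrr D$.

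Otherwise $M=(M\cap P^{(B)})D$, and $D$ is a normal subgroup of order $q$ in $B$. Now $X$ is normal in $P\Wrr D$ and contains $D$. So $X$ is the kernel of the map $fd\mapsto\prod_{g\in D}\overline{f(g)}$ onto some abelian quotient $\bar P$ of $P$. Taking such products over all cosets of $D$ defines an epimorphism $E\to\bar P\Wrr(B/D)$. The image of $M$ is a normal subgroup inside the base group which is trivial at one coordinate, so it is trivial. Therefore $\bar P\Wrr(B/D)\preceq C$. If $q$ divided $|\bar P|$, the Kaloujnine--Krasner theorem would give
$$B\preceq \Z_q\Wr(B/D)\preceq\bar P\Wrr(B/D)\preceq C,$$
contrary to our assumption. This proves (1).

The elements $[f,d]\in X$, with $f$ supported at $1$ and $1\neq d\in D$, take all values at the coordinate $1$. This proves (2).

For (3) it suffices to show that no element outside the base group centralizes $X_0=X\cap P^{(D)}$. Indeed, every non-trivial normal subgroup then meets $X_0$ non-trivially, and $D$ is transitive on the coordinates. The claim is clear if $X_0$ has a non-trivial element supported at one point. If it has none, then $P=\bar P$ is an abelian group of order prime to $q$, and $D$ acts faithfully on $[P^D,D]\le X_0$.
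\end{proof}

\begin{lemma}\label{enlarge}
Assume \eqref{incl}, and let $P\ne1$ be a finite group in $\Pv$. Then at least one of the groups $X$ given by Lemma~\ref{restrict} belongs to $\Pv$.
\end{lemma}

\begin{proof}
Suppose none does. Fix an epimorphism $\alpha:A\to P$. By the definition of $\Pv$,
\begin{equation}\label{star}
\alpha(a_1),\dots,\alpha(a_n)\ne1\ \Longrightarrow\ [a_1^{z_1},\dots,a_n^{z_n}]\ne1\ \text{ for some } z_1,\dots,z_n\in A .
\end{equation}
Take a free group $F$ with epimorphisms $F\to A\Wrr B\to P\Wrr B$, the second induced by $\alpha$. Let $\mathcal R$ be the set of normal subgroups $R$ of $F$ with $F/R\preceq C$. By Lemma~\ref{ultra}, $\mathcal R$ is closed in $\{0,1\}^F$, and so it is compact.

Let $R\in\mathcal R$, and apply Lemma~\ref{restrict} to its image $M$ in $P\Wrr B$. As $X\notin\Pv$, some null sequence has all its values non-trivial at a tuple in $X$. By property (3), the normal closure in $X$ of each value contains a base element which is non-trivial at $1$. Lift the tuple, the conjugating elements involved, and a generator of $D$ to $R$. We obtain a finitely generated subgroup $Y\le R$ and elements $\tau_1,\dots,\tau_l,g\in Y$ such that:
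\begin{enumerate}
\item[(a)] for every homomorphism of $Y$ into a group $H\in\Uv$, the normal closures $T_j$ in $H$ of the images of the $\tau_j$ satisfy $[T_1,\dots,T_l]=1$;
\item[(b)] in $A\Wrr B$ each $\tau_j$ maps to a base element whose coordinate at $1$ lies outside $\ker\alpha$, and $g$ maps outside the base group.
\end{enumerate}
Containing $Y$ is an open condition. So we can select finitely many systems $(Y,\tau_1,\dots,\tau_l,g)$ such that each member of $\mathcal R$ contains one of the selected $Y$.

For each selected system form the list
$$\tau_1^{[y_0,g]},\ \tau_1^{[y_1,g]},\ \tau_2^{[y_2,g]},\ \dots,\ \tau_l^{[y_l,g]},$$
with new variables $y_j$, different for different systems. Let $w$ be the left-normed commutator of all these lists, written one after another.

The word $w$ is a law of $A\Wr C$. For, under any substitution, the preimage in $F$ of the base group $H=A^C$ belongs to $\mathcal R$, so some selected $Y$ maps into $H$. The entries and the conjugators in its list then lie in $H$. The first entry brings the commutator into $H$, the second into $T_1$, and the remaining ones into $[T_1,\dots,T_l]=1$.

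Now evaluate $w$ in $A\Wrr B$, using the given map on $F$ and sending each new variable $y$ to a function supported at $1$. By (b) all entries of $w$ are base elements, and $[y,g]$ has the arbitrary value $y(1)^{-1}$ at $1$. So the coordinate of $w$ at $1$ is $[a_1^{z_1},\dots,a_n^{z_n}]$, where all $\alpha(a_j)\ne1$ and the $z_j$ are at our disposal. By \eqref{star}, $w$ is not a law of $A\Wrr B$. This contradicts \eqref{incl}.
\end{proof}

\begin{lemma}\label{caseI}
If $\Pv$ contains a non-trivial finite group, then \eqref{incl} is false.
\end{lemma}

\begin{proof}
Assume \eqref{incl} and apply Lemma~\ref{enlarge} repeatedly. Whenever it returns $P\Wrr\Z$, replace this group by $P\Wrr\Z_2$. The latter is a section of $P\Wr\Z\approx P\Wrr\Z$ (use the functions of period $2$), so it lies in $\Pv$. We get finite groups $P_0,P_1,\ldots\in\Pv$ and primes $q_n\in\Pi$ such that $P_n$ is a section of $P_{n+1}$, and $P_{n+1}$ has index prime to $q_n$ in $P_n\Wrr\Z_{q_n}$.

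By Sylow's theorem, if a $q_n$-group $Q$ is a section of $P_n$, then $Q\Wrr\Z_{q_n}$ is a section of $P_{n+1}$. Some prime $q$ occurs infinitely often among the $q_n$. So $\Uv$ contains all iterated wreath products of $\Z_q$, and hence all finite $q$-groups. Free groups are residually finite $q$-groups, so $\Uv$ is the variety of all groups, a contradiction.
\end{proof}

\subsection{The remaining varieties}

\begin{lemma}\label{fitting}
If $\Pv$ contains no non-trivial finite group, there is a $d$ such that in every group of $\Uv$ the normal closure of each element is nilpotent of class at most $d$. In particular, $\Uv$ is locally nilpotent.
\end{lemma}

\begin{proof}
Let $x$ be a free generator of $A$. By Fitting's theorem, the integers $n$ for which the normal closure of $x^n$ is nilpotent form a subgroup $I$ of $\Z$. For a prime $p$ we have $\Z_p\notin\Pv$. Substituting powers of $x$ into a null sequence which witnesses this, we get a null sequence $(x^{n_1},\dots,x^{n_l})$ with all $n_j$ prime to $p$. Then $n_1\cdots n_l\in I\setminus p\Z$. Hence $I=\Z$, and some $[x^{z_0},\dots,x^{z_d}]$ is a law of $\Uv$.
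\end{proof}

\begin{lemma}\label{caseII}
Let $d$ be as in Lemma~\ref{fitting}. Then \eqref{incl} is false in each of these cases: $C$ is finite; $B$ has no central involution; $A^2$ is not nilpotent; $B$ is infinite.
\end{lemma}

\begin{proof}
Let $F$ be free on $x_1,\dots,x_r$ and on further variables, the latter being mapped onto $G=A\Wr B$. Send $x_j$ to $f_jb_j$, where $f_j=1$ except in the last paragraph of the proof. Let $N_i$ be the normal closure of $s_i$ in $F$. If $C$ is finite, put $J_i=N_i$ and $m=d|C|$. Otherwise let $J_i$ be the normal closure of $s_i$ in $N_i$, and put $m=d$.

Under any homomorphism $F\to A\Wr C$ some $N_i$ maps into the base group. The image of $J_i$ then has class at most $m$ (for finite $C$ use Fitting's theorem). Consider a left-normed commutator with $m+2$ consecutive entries from $J_1$, then $m+2$ from $J_2$, and so on up to $J_k$. It is a law of $A\Wr C$: the first entry from $J_i$ brings it into $N_i$, the second into $J_i$, and the other $m$ into $\gamma_{m+1}(J_i)$.

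Let $N$ and $J$ be the images of $N_i$ and $J_i$ in $G$, and put
$$A_i=\{h(1)\mid h\in J\cap A^B\}\le A .$$
If $A_1\cap\dots\cap A_k$ is not nilpotent, one of the above laws fails in $G$ at the coordinate $1$, and we are done. Write $\beta=\beta_i$, and let $\sigma=\varphi\beta$ be the image of $s_i$. Let $f$ be supported at $1$, with an arbitrary value $a\in A$.

If $C$ is finite, then $[f,\sigma]\in J$ shows that $A_i=A$.

Suppose $\beta$ is not a central involution. Then its normal closure in $B$ contains some $\gamma\ne1,\beta^{-1}$. Take $u\in N$ with image $\gamma$. The element $h=[f,u]\in N$ is supported on $\{1,\gamma\}$, so $h^\sigma(1)=1$ and $[h,\sigma](1)=a$. Again $A_i=A$.

Suppose $\beta$ is a central involution. We shall always have $\varphi(1)=\varphi(\beta)=1$, and therefore
\begin{equation}\label{two}
h(1)^{-1}h(\beta)=[h,\sigma](1)\in A_i\qquad\text{for all }h\in N\cap A^B .
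\end{equation}
Taking $h=[f,\sigma]$ we get $a^2\in A_i$. This settles the first three cases.

Finally let $B$ be infinite. For each central involution $\beta=\beta_i$, summation modulo $2$ over the cosets of $\langle\beta\rangle$ maps $\Z\Wr B$ onto $\Z_2\Wr(B/\langle\beta\rangle)$. Embed $B$ in the latter group, and lift the images of the $b_j$ to elements $e_jb_j$ of $\Z\Wr B$. Write $s_i(e_1b_1,\dots,e_rb_r)=e\beta$. The image of $\beta$ under the embedding is non-trivial, so $e$ has an odd sum on some coset. After a left translation of the $e_j$ we may assume that $e(1)+e(\beta)$ is odd. By \eqref{rewrite} there is a finite set $\Sigma\subseteq B$ such that, for all $i$ and $g$, the coordinates of $s_i(f_1b_1,\dots,f_rb_r)$ at $g$ and $g\beta_i$ depend only on the values of the $f_j$ on $g\Sigma$. As $A$ is countable and $B$ is infinite, we can choose elements $g=g_{i,a}$, for these $i$ and all $a\in A$, so that $\Sigma$ and the sets $g_{i,a}\Sigma$ are pairwise disjoint. Put $f_j(g_{i,a}v)=a^{e_j(v)}$ for $v\in\Sigma$, using the functions $e_j$ which belong to $i$, and put $f_j=1$ elsewhere. Then $\varphi(1)=\varphi(\beta)=1$, and the element $h=g\sigma g^{-1}\sigma^{-1}\in N\cap A^B$ has $h(1)=a^{e(1)}$ and $h(\beta)=a^{e(\beta)}$. By \eqref{two}, $A_i$ contains an odd power of $a$ as well as $a^2$. Hence $A_i=A$ for all $i$.
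\end{proof}

\begin{theorem}\label{nonnil}
Let $A$ be a non-nilpotent group with a non-trivial law, and let $B$ and $C$ be arbitrary groups.
\begin{enumerate}
\item $\var{A\Wr B}=\var{A\Wr C}$ if and only if $B\approx C$.
\item $\var{A\Wr B}\subseteq\var{A\Wr C}$ if and only if $B\preceq C$, except possibly when all of the following hold: $\var A$ is locally nilpotent, $A^2$ is nilpotent, $B$ is finite with centre of even order, and $C$ is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{subwords}. Necessity in (2) follows from Lemmas~\ref{caseI}--\ref{caseII}. Now let the two varieties be equal. If $B$ is finite, then (2) applies with $B$ and $C$ interchanged and gives $C\preceq B$, so $C$ is finite. By symmetry $B$ and $C$ are both finite or both infinite, and (2) applies in both directions.
\end{proof}

\section{The case of nilpotent passive groups}\label{s3}

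\noindent
A commutator of weight $c$ can involve only $c$ characters of an abelian group acting coprimely. This principle lies behind the bounds on ranks in \cite{Bur} and \cite{M18a}, and we need it in the following form. For a finite abelian normal subgroup $M$ of $B$ and complex linear characters $\chi_1,\dots,\chi_c$ of $M$, let $L(\chi_1,\dots,\chi_c)$ be the largest normal subgroup of $B$ inside $\bigcap_j\ker\chi_j$.

\begin{lemma}\label{reduction}
Let $A$ be nilpotent of class at most $c$, and let no prime of $\pi(A)$ divide $n=|M|$. If a word $w$ fails over a tuple $b$ in $B$, then it fails over the image of $b$ in $B/L$ for some $L=L(\chi_1,\dots,\chi_c)$.
\end{lemma}

\begin{proof}
These subgroups $L$ intersect trivially, which covers the case $w(b)\ne1$. Let $w_b\ne1$. Then all powers $w_b^{n^e}$ are non-trivial. Choose the largest $j\le c$ such that one of them, $u$, lies in $\gamma_j=\gamma_j(\Phi(B))$. Its image $\bar u$ in $\Lambda=(\gamma_j/\gamma_{j+1})\otimes\Z[1/n]$ is non-zero.

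Let $Y(B)$ be the free abelian group on the $y_{i,g}$. Commutation induces a $j$-linear bracket on $Y(B)$ whose values generate $\gamma_j/\gamma_{j+1}$. A homomorphism $\eta$ between groups of the form $Y(\cdot)$ lifts to the groups $\Phi(\cdot)$. On the $j$th lower central factors it induces the map
$$\eta_*:[a_1,\dots,a_j]\mapsto[\eta a_1,\dots,\eta a_j],$$
and this construction respects composition.

The group $M$ acts on $Y(B)$ by left multiplication of the subscripts $g$. The primitive idempotents of $\mathbb QM$ lie in $\frac1n\Z M$. For a set $I$ of them let $\eta_I$ be multiplication by $n\sum_{e\in I}e$, and define endomorphisms of $\Lambda$ by
$$T_I=n^{-j}(\eta_I)_*,\qquad S_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}T_J .$$
Then $S_I[a_1,\dots,a_j]$ is the sum of the brackets $[e_1a_1,\dots,e_ja_j]$ over all sequences with $\{e_1,\dots,e_j\}=I$. So $\sum_IS_I$ is the identity, and $S_I=0$ for $|I|>j$. Consequently $T_J\bar u\ne0$ for some $J$ with $1\le|J|\le c$.

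For each $e\in J$ take a character $\chi$ with $\chi(e)=1$; then $em=e$ for $m\in\ker\chi$. Repeat characters to obtain $c$ of them, and form $L$. The map $\eta_J$ factors through $Y(B/L)$. Since $(\eta_J)_*$ does not kill the class of $u$, the images of $u$ and of $w_b$ in $\Phi(B/L)$ are non-trivial.
\end{proof}

\begin{definition}
Fix $B$, $C$ and $c\ge1$, and let $k$ be a field. A {\it $k$-obstruction} consists of a disjunctive law $S=S_1\cup\dots\cup S_c$ of $C$, a tuple $b$ in $B$, and non-zero right $kB$-modules $V_1,\dots,V_c$, such that for $s\in S_j$ the normal closure of $s(b)$ fixes no non-zero vector of $V_j$. Some $S_j$ may be empty.
\end{definition}

Given an obstruction, a vector $0\ne v\in V_j$ and a word $s\in S_j$, we can find $g\in B$ with $v(s(b)^g-1)\ne0$. Iterating, we obtain products
\begin{equation}\label{rho}
\rho_j=\prod_{s\in S_j}\ \prod_{\nu=0}^{c}\big(s(b)^{g_{j,s,\nu}}-1\big)\in\Z B\quad\text{which are non-zero in }kB .
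\end{equation}

\begin{lemma}\label{necessary}
Let $A$ be nilpotent of class exactly $c\geq1$, and assume \eqref{incl}. Then for some algebraically closed field $k$, whose characteristic is $0$ or lies in $\pi(A)$, there is no $k$-obstruction.
\end{lemma}

\begin{proof}
We may take $A$ relatively free, with $u=[a_1,\dots,a_c]\ne1$. Let $k$ have characteristic $0$ if $u$ has infinite order, and characteristic dividing the order of $u$ otherwise. Suppose there is a $k$-obstruction. Let $w_j$ be the left-normed commutator of a new variable $y_j$ with the words $s^{z_{j,s,\nu}}$, taken in the order of \eqref{rho}. Put $w=[w_1,\dots,w_c]$.

Under any substitution in $A\Wr C$, some word $s$ of some $S_j$ falls into the base group, which has class $c$. Then $w_j=1$. So $w$ is a law of $A\Wr C$.

In $A\Wr B$ substitute the tuple $b$ and the elements $g_{j,s,\nu}$. Choose $h_j\in B$ whose coefficient $n_j$ in $\rho_j$ is non-zero in $k$. Let $y_j$ be supported at $h_j^{-1}$, with value $a_j$. Then $w_j$ is a base element with value $a_j^{n_j}$ at $1$. So $w$ has the value $u^{n_1\cdots n_c}\ne1$ there, contradicting \eqref{incl}.
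\end{proof}

For the converse we work with the socle, as in Gasch\"utz's study of faithful irreducible representations \cite{Gas}.

\begin{lemma}\label{sufficient}
Let $\pi$ be a set of primes such that $B$ has no non-trivial finite normal $p$-subgroup with $p\in\pi$. Suppose there is no $k$-obstruction for some algebraically closed field $k$ whose characteristic is $0$ or lies in $\pi$. Then \eqref{incl} holds for every nilpotent $A$ of class at most $c$ with $\pi(A)\subseteq\pi$.
\end{lemma}

\begin{proof}
Suppose a law $w$ of $A\Wr C$ fails over $b$. Let $K$ be the product of those normal closures of values $s(b)$ of subwords of $w$ which are finite. Then $O_p(K)=1$ for $p\in\pi$. Take a normal subgroup of $B$ inside $K$, maximal subject to two conditions: in the quotient $w$ still fails over $b$, and the image of $K$ still has $O_p=1$ for all $p\in\pi$. An obstruction for a quotient of $B$ gives one for $B$, so we pass to this quotient and keep the notation. Each $s(b)$ lies in $K$ or has infinite normal closure.

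Let $M$ be the product of the abelian minimal normal subgroups of $B$ inside $K$. Its order has no divisor in $\pi$. By Lemma~\ref{reduction} we can choose a minimal $L=L(\chi_1,\dots,\chi_c)$ such that $w$ fails over $b$ modulo $L$. We claim that $L=1$.

Let $p\in\pi$ and $P/L=O_p(K/L)$. Then $[M,P]\le M\cap P=L$, and $P$ acts on $M$ as a $p$-group. Hence $M=[M,P]\times M_0$, where $M_0$ is the centralizer of $P$ in $M$. If $[M,P]\ne1$, alter $\chi_1$ so that it is non-trivial on $[M,P]$ and unchanged on $M_0$. The resulting subgroup $L^*$ equals $[L^*,P]\times(L^*\cap M_0)$. Both factors lie in $L$, while $[M,P]\not\le L^*$. So $L^*<L$, and $w$ fails modulo $L^*$ too, contrary to the choice of $L$. Thus $[M,P]=1$. Then $L$ is central in $P$, so $P=L\times O_p(P)$, and $O_p(P)\le O_p(K)=1$. We have shown that $O_p(K/L)=1$ for all $p\in\pi$, and the maximality arranged above gives $L=1$.

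Let $N_1,\dots,N_t$ be the non-abelian minimal normal subgroups of $B$ inside $K$. Each $N_i$ has a non-trivial irreducible module $W_i$ over $k$. Replace $\chi_j$ by a $k$-valued character with the same kernel. Let $V_j$ be the $kB$-module induced from the module $\chi_j\otimes W_1\otimes\dots\otimes W_t$ of the finite subgroup $M\times N_1\times\dots\times N_t$.

An infinite subgroup of $B$ fixes no non-zero vector of $V_j$, because its orbits on the cosets are infinite. No $N_i$ fixes one either. An abelian minimal normal subgroup inside $K$ is not contained in some $\ker\chi_j$, since $L=1$, and it fixes no non-zero vector of that $V_j$. The normal closure of any $s(b)\ne1$ contains a subgroup of one of these three kinds. So the disjunctive law of Lemma~\ref{subwords} yields a $k$-obstruction, a contradiction.
\end{proof}

Below, an irreducible complex representation is any simple $\Cx B$-module, of finite or infinite dimension.

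\begin{theorem}\label{nil}
Let $A$ be nilpotent of class $c\ge1$, let $B$ have no non-trivial finite normal $p$-subgroup with $p\in\pi(A)$, and let $C$ be arbitrary. Then $\var{A\Wr B}\subseteq\var{A\Wr C}$ if and only if $\bar B\preceq C$ for every image $\bar B$ of $B$ in a direct sum of $c$ irreducible complex representations. If $B$ has no non-trivial finite normal subgroup at all, the inclusion is equivalent to $B\preceq C$.
\end{theorem}

\begin{proof}
If there is no $\Cx$-obstruction, Lemma~\ref{sufficient} gives \eqref{incl}. Conversely, assume \eqref{incl}. By Lemmas~\ref{necessary} and~\ref{sufficient} with $\pi=\pi(A)$, the inclusion remains true when $A$ is replaced by a free nilpotent group $A_0$ of class $c$. Since $\pi(A_0)$ is empty, the proof of Lemma~\ref{necessary} applies to $A_0$ with $k=\Cx$. Thus \eqref{incl} holds if and only if there is no $\Cx$-obstruction.

Suppose a disjunctive law $S$ of $C$ fails, at a tuple $b$, in the image of $B$ on a sum of simple modules $V_1,\dots,V_c$. Each $s(b)$ acts non-trivially on some $V_j$. The fixed space of its normal closure there is a proper submodule, hence zero. So we have a $\Cx$-obstruction. In the other direction, take a $\Cx$-obstruction. Complex group algebras have zero Jacobson radical (Rickart's theorem, see \cite[Chapter 7]{Pas}), so each $\rho_j$ of \eqref{rho} acts as a non-zero operator on some simple module. All $s(b)$ with $s\in S_j$ act non-trivially on that module. Hence $S$ fails in the image of $B$ on the sum of these $c$ modules.

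If all non-trivial normal subgroups of $B$ are infinite, any disjunctive law of $C$ which fails in $B$ gives an obstruction with $V_j=\Cx B$. This proves the last assertion.
\end{proof}

\section{The case of abelian active groups}\label{s4}

\noindent
For an abelian group $B$ of finite exponent, a prime $p$ and $i\ge1$, put
$$r_{p,i}(B)=\dim_{\F_p}B[p^i]/B[p^{i-1}]\in\{0,1,\dots,\infty\},\qquad B[n]=\{b\mid b^n=1\}.$$
This is the number of cyclic $p$-groups of order at least $p^i$ in a direct decomposition of $B$; infinite cardinals are not distinguished. If $B$ is not of finite exponent, put $r_{p,i}(B)=\infty$ for all $p$ and $i$. For a group $A\ne1$ put
$$c_p(A)=\begin{cases}c&\text{if $A$ is nilpotent of class $c$ and }p\notin\pi(A),\\ \infty&\text{otherwise.}\end{cases}$$

\begin{lemma}\label{ranks}
For abelian groups, $B\preceq C$ if and only if $r_{p,i}(B)\le r_{p,i}(C)$ for all $p$ and $i$.
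\end{lemma}

\begin{proof}
If $C$ is not of finite exponent, it discriminates the variety of abelian groups \cite[Section 2]{M01}, and both conditions hold. Otherwise either condition forces $B$ to have finite exponent, and both can be tested on finite subgroups. So let $B$ be finite. If it is a section of an ultrapower of $C$, it is a quotient of a finite abelian subgroup of that ultrapower. Hence it embeds in the ultrapower, and so in $C$. The inequalities say exactly that $B$ embeds in $C$.
\end{proof}

The first step of the next proof, the passage to powers, is taken from \cite{M18b}. The nilpotency classes compared there are not available when $A$ has infinite exponent, so we use a different invariant.

\begin{lemma}\label{modranks}
Let $A$ be nilpotent, let $p\in\pi(A)$, and let $B$, $C$ be non-trivial abelian groups of finite exponent satisfying \eqref{equal}. Then $r_{p,i}(B)=r_{p,i}(C)$ for all $i$.
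\end{lemma}

\begin{proof}
Otherwise take the largest $i$ at which they differ, say with $r_{p,i}(B)>r_{p,i}(C)$. Let $n$ be $p^{i-1}$ times the $p'$-part of $\exp B\cdot\exp C$. Then $D=C^n$ is a finite $p$-group, and $B^n$ has a subgroup $D_1\times\langle t\rangle$ with $D_1\cong D$ and $t$ of order $p$.

Take $A$ relatively free of countably infinite rank. Start from its $p$-torsion subgroup and form commutators with $A$ repeatedly. In the last non-trivial term, the elements of order dividing $p$ form a non-trivial fully invariant subgroup, that is, a verbal subgroup $W(A)$. In every $H\in\var A$ the subgroup $W(H)$ is central and of exponent dividing $p$. For any group $G$ define verbal subgroups
$$W_0(G)=W(G'),\qquad W_{j+1}(G)=[W_j(G),G^n].$$
Whether $W_j(G)=1$ depends only on $\var G$.

Let $G=A\Wr Y$ with $Y\neq1$ abelian. Then $W_0(G)$ is central in the base group and is an $\F_pY$-module. We have $W_j(G)=W_0(G)\,\omega(Y^n)^j$, where $\omega$ denotes the augmentation ideal over $\F_p$. For $1\ne g\in Y$, the group $G'$ contains functions supported on $\{1,g\}$ with any prescribed value at $1$. So $W_0(G)$ contains a function $f_g$ supported on $\{1,g\}$ with $f_g(1)\ne1$.

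Let $\ell\ge0$ be largest with $\omega(D)^\ell\ne0$. Then $W_{\ell+1}(A\Wr C)=1$. If some $g\in B$ lies outside $D_1\times\langle t\rangle$, the restriction of $f_g$ to this subgroup generates a free module over it. As $\omega(D_1)^\ell(t-1)\ne0$, we get $W_{\ell+1}(A\Wr B)\ne1$, a contradiction.

Hence $B=B^n=D_1\times\langle t\rangle$, and $i=1$. For the $p$-power $e=\exp B$ the subgroup $(A\Wr B)^e$ is nilpotent, whereas $(\Z_p\Wr\Z_q)^e$ is not nilpotent for a prime $q\ne p$. So $C$ is a $p$-group, and $C=D$. Let $\lambda$ be largest with $W_\lambda(A\Wr D)\ne1$. Embed $A\Wr D$ in $A\Wr B$ by means of the functions supported on $D_1$. A non-trivial function of this kind does not commute with $t$. So $W_{\lambda+1}(A\Wr B)\ne1$, again a contradiction.
\end{proof}

A passive group with no non-trivial law always gives the variety of all groups, and a trivial factor gives no proper wreath product. We set these cases aside.

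\begin{theorem}\label{abelian}
Let $A_1$, $A_2$ be non-trivial groups with non-trivial laws, and let $B_1$, $B_2$ be non-trivial abelian groups. Then $\var{A_1\Wr B_1}=\var{A_2\Wr B_2}$ if and only if $\var{A_1}=\var{A_2}$ and, for all primes $p$ and all $i\ge1$,
\begin{equation}\label{invariants}
\min\{c_p(A_1),\,r_{p,i}(B_1)\}=\min\{c_p(A_1),\,r_{p,i}(B_2)\}.
\end{equation}
\end{theorem}

\begin{proof}
The derived subgroup of $A_j\Wr B_j$ lies in the base group and projects onto $A_j$, so it generates $\var{A_j}$. Therefore $\var{A_1}=\var{A_2}$ is necessary, and we may assume $A_1=A_2=A$. For non-nilpotent $A$ apply Theorem~\ref{nonnil} and Lemma~\ref{ranks}. Let $A$ have class $c$.

Suppose the varieties are equal. If $B_1$ is not of finite exponent, then $\Z\preceq B_1$. Lemma~\ref{subwords} and Theorem~\ref{nil} give $\Z\preceq B_2$, so $B_2$ is not of finite exponent and \eqref{invariants} holds. We may thus assume that both exponents are finite. Lemma~\ref{modranks} covers $p\in\pi(A)$. For $p\notin\pi(A)$ let $D\le B_1$ be a product of $\min\{c,r_{p,i}(B_1)\}$ copies of $\Z_{p^i}$. A sum of $c$ linear characters represents $D$ faithfully, so $D\preceq B_2$ by Theorem~\ref{nil}. Lemma~\ref{ranks} and symmetry give \eqref{invariants}.

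Conversely, assume \eqref{invariants}. If one of the $B_j$ is not of finite exponent, neither is the other, and $B_1\approx B_2$. Otherwise take a finite subgroup $D\le B_1$, and let $M$ be the product of its primary components for the primes outside $\pi(A)$. By Lemma~\ref{reduction}, $A\Wr D$ lies in the variety generated by groups $A\Wr(D/L)$ in which $L\le M$ and $M/L$ has $c$ generators. For these
$$r_{p,i}(D/L)\le\min\{c_p(A),r_{p,i}(B_1)\}\le r_{p,i}(B_2),$$
so $D/L\preceq B_2$. Hence $A\Wr B_1\in\var{A\Wr B_2}$, and symmetry completes the proof.
\end{proof}

\section{The general criterion and its limits}\label{s5}

\subsection{The general criterion}
Theorems~\ref{nonnil}, \ref{nil} and~\ref{abelian} together give the following.

\begin{theorem}[{\sc Main Criterion}]\label{main}
Let $A$, $B$, $C$ be non-trivial groups, and let $A$ have a non-trivial law. The cartesian (or direct) wreath products of $A$ by $B$ and by $C$ generate the same variety if and only if:
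\begin{enumerate}
\item when $A$ is not nilpotent: each of $B$, $C$ is a section of an ultrapower of the other;
\item when $A$ is nilpotent of class $c$, and $B$, $C$ have no non-trivial finite normal $p$-subgroups with $p\in\pi(A)$: every image of either group in a sum of $c$ irreducible complex representations is a section of an ultrapower of the other;
\item when $B$ and $C$ are abelian: $\min\{c_p(A),r_{p,i}(B)\}=\min\{c_p(A),r_{p,i}(C)\}$ for all $p$ and $i$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $C=B^\infty$, part (3) says that \eqref{product} holds if and only if every non-zero $r_{p,i}(B)$ is at least $c_p(A)$. For abelian $A$ we have $c_p(A)=\infty$ if $A$ has finite exponent divisible by $p$, and $c_p(A)=1$ otherwise. This is \cite[Theorem 6.1]{M01}. For nilpotent $A$ of exponent $m$, the set $\pi(A)$ consists of the prime divisors of $m$, and we obtain the theorem of \cite{M18a}. The theorem of \cite{M18b} is the case of (3) in which, moreover, only these primes occur in $B$ and $C$.
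\end{remark}

\subsection{The modular case. Problems}
In Theorem~\ref{main} a nilpotent passive group enters only through $c$ and $\pi(A)$. No criterion of this kind can cover all active groups.

\begin{example}\label{modular}
Let $B=Q_8\times\Z_2$ and $C=D_8\times\Z_2$, with $Q_8$ quaternion and $D_8$ dihedral of order $8$. Then {\it \eqref{equal} holds for $A=\Z_2$, but fails for $A=\Z_{2^u}$ when $u$ is large.}

Let $\Gamma$ be the free group of rank $3$ of the variety with laws $x^4$ and $[x^2,y]$, and let $Z=\Gamma^2$. The rule $\lambda\mapsto(v\mapsto\lambda(v^2))$ identifies $\mathrm{Hom}(Z,\F_2)$ with the space of quadratic forms on $\Gamma/Z\cong\F_2^3$. These are the functions on the seven non-zero vectors with support of even size. Put $\Gamma_\lambda=\Gamma/\ker\lambda$. Forms with support of size $2$ are equivalent to $xy$ and give $\Gamma_\lambda\cong C$. Those with support of size $6$ are equivalent to $x^2+xy+y^2$ and give $\Gamma_\lambda\cong B$. Each family spans the whole space.

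Let $A=\Z_2$, and let $b$ be a tuple in $\Gamma$. A word $w$ does not fail over the image of $b$ in $\Gamma_\lambda$ precisely when $w(b)\in\ker\lambda$ and, for every $i$ and every coset $tZ$, the occurrences of letters $y_{i,tz}$ in $w_b$ are even in number and satisfy $\sum\lambda(z)=0$. These conditions are preserved under addition of the $\lambda$. So a law of either $A\Wr B$ or $A\Wr C$ holds in every $A\Wr\Gamma_\lambda$, and \eqref{equal} follows.

On the other hand, $Q_8$ is an irreducible image of $B$ and is not a section of $C$. By Theorem~\ref{nil}, some law of $\Z\Wr C$ fails in $\Z\Wr B$. It holds in every $\Z_{2^u}\Wr C$ and fails in $\Z_{2^u}\Wr B$ for large $u$.
\end{example}

\begin{problem}
Describe the inclusions \eqref{incl} when $A$, $B$ and $C$ are finite $p$-groups. Even for abelian groups, Theorem~\ref{abelian} decides only equality.
\end{problem}

\begin{problem}
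Can the exception in Theorem~\ref{nonnil}(2) be removed? The test case is $\var A=\Av_2\Av_2$.
\end{problem}

\section{Finite wreath products with different passive groups}\label{s6}

\noindent
For finite groups the class $\Pv$ can be computed, and the passive varieties need not be assumed equal. We use a theorem of P.\,M.~Neumann \cite{PMN}: isomorphic standard wreath products of non-trivial finite groups have isomorphic active groups.

\begin{theorem}
Let $A_1$, $A_2$ be finite non-nilpotent groups, and let $B_1$, $B_2$ be finite non-trivial groups. Then $\var{A_1\Wr B_1}=\var{A_2\Wr B_2}$ if and only if $\var{A_1}=\var{A_2}$ and $B_1\cong B_2$.
\end{theorem}

\begin{proof}
Only necessity needs proof. Call the groups induced by a finite group $G\neq1$ on its chief factors the {\it automizers} of $G$. If normal subgroups $T_1,\dots,T_l$ all act non-trivially on a chief factor $H/K$, then $[H,T_1,\dots,T_l]K=H$, so $[T_1,\dots,T_l]\ne1$. Hence the automizers lie in $\Pv(\var G)$. Conversely, a common disjunctive law of the automizers, repeated more times than the chief length of $G$, is a null sequence. So every $P\in\Pv(\var G)$ is a section of an automizer. Otherwise we could choose for each automizer a disjunctive law failing in $P$ and unite these laws, in disjoint variables. Thus $\var G$ determines the automizers of largest order.

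Let $G=A_j\Wr B_j$. A non-central chief factor $H/K$ of $A_j$ with automizer $P$ gives the chief factor $(H/K)^{B_j}$ of $G$, with automizer $P\Wr B_j$. The base group centralizes all other factors of a chief series through such terms. So the largest automizers have the form $P\Wr B_j$ with $P\ne1$. It follows that $P_1\Wr B_1\cong P_2\Wr B_2$ for some $P_1,P_2\ne1$, and $B_1\cong B_2$.

Let $e$ be the common exponent of $B_1$ and $B_2$. The verbal subgroup $G^e$ lies in the base group. If $f$ is supported at $1$ with value $a$, then $(fb)^e$ has the value $a^{e/|b|}$ at $1$. The numbers $e/|b|$, $b\in B_j$, have no common prime divisor. So $G^e$ projects onto $A_j$ and generates $\var{A_j}$. Hence $\var{A_1}=\var{A_2}$.
\end{proof}

\end{document}
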